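\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\vp}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Preduals of $\ell_1$ between a subspace and $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subspace of $C(K)$ with separable dual, and let $\vp>0$. We prove that $X$ lies in a subspace $Y$ of the same $C(K)$ whose dual is $(1+\vp)$-isomorphic to $\ell_1$. If $K$ is not scattered, then $Y/X$ can be made somewhat reflexive and totally incomparable with any given space with separable dual. A factorization version holds for a class of nonseparable spaces. The theorem fails in the Gurari\u\i\ space. It also fails for some nonseparable spaces $X$ that embed into $C(S)$ with $S$ scattered of height three.
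\end{abstract}
\maketitle

\section{Introduction}

The spaces built by J.~Bourgain and F.~Delbaen \cite{BD} in 1980 have duals isomorphic to $\ell_1$ and contain no copy of $c_0$. In contrast, an isometric predual of $\ell_1$ is $c_0$ saturated \cite{F}. D.~Freeman, E.~Odell and Th.~Schlumprecht \cite{FOS} proved that every space $X$ with separable dual embeds into an isomorphic predual $Y$ of $\ell_1$. Their embedding is almost isometric, and $Y^*$ is $2$-isomorphic to $\ell_1$. They also found such a $Y$ that is totally incomparable with a given space with separable dual, when $X$ is, and one that is somewhat reflexive, when $X$ is reflexive. For uniformly convex $X$ one can further arrange that $Y$ has very few operators \cite{A+}.

These results construct a new space around $X$. Usually, however, $X$ is already given inside a $\cL_\infty$ space, namely some $C(K)$. We ask whether $Y$ can be found there. One cannot simply move an abstract $Y$ into place, since even $\ell_2$ has copies in $C[0,1]$ that no automorphism carries to each other \cite{K3}. The closest earlier result is approximate. By a lemma of M.~Zippin \cite{Z1}, sharpened in \cite{HSZ}, if $K$ is the Cantor set then the ball of $X$ lies within $\vp$ of a subspace isometric to $C(S)$ with $S$ countable. We obtain exact containment, for every $K$.

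\begin{thmA}
Let $K$ be a compact Hausdorff space, let $X$ be an infinite dimensional subspace of $C(K)$ with separable dual, and let $\vp>0$. Then there is a subspace $Y$ with $X\subset Y\subset C(K)$ such that $Y^*$ is $(1+\vp)$-isomorphic to $\ell_1$.
\end{thmA}

For $K=(B_{X^*},w^*)$ this gives the main theorem of \cite{FOS} with an isometric embedding and with $1+\vp$ in place of $2$. Moreover, every operator from $X$ into a space $C(L)$ then extends to $Y$ with the same norm. The two refinements in \cite{FOS} also hold in place, and they follow from a statement about the quotient.

\begin{thmB}
If $K$ is not scattered and $\beta<\omega_1$, then $Y$ in Theorem~A can be chosen so that $Y/X$ is somewhat reflexive and all its infinite dimensional subspaces have Szlenk index greater than $\beta$. In particular, $Y$ is somewhat reflexive if $X$ is. If $U$ has separable dual and is totally incomparable with $X$, then for large $\beta$ it is totally incomparable with $Y$.
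\end{thmB}

J.~L\'opez-Abad \cite{L} raised the problem of removing separability from the theorem of \cite{FOS}. We call $Y$ an \emph{$\ell_1(\Gamma)$ predual} if $Y^*$ is isomorphic to $\ell_1(\Gamma)$ for some set $\Gamma$.

\begin{thmC}
Suppose that $X$ is infinite dimensional and admits an operator $T:X\to c_0(\Lambda)$ whose adjoint has dense range. Then $X$ is isometric to a subspace of an $\ell_1(\Gamma)$ predual $Y$ of the same density, and every operator from $X$ into a space $C(L)$ extends to $Y$ with the same norm.
\end{thmC}

The hypothesis holds for spaces with a shrinking Markushevich basis, and so for all reflexive spaces. It passes from $X/X_0$ to $X$ when $X_0^*$ is separable: adjoin a null sequence of functionals whose restrictions span a dense subspace of $X_0^*$. Thus it holds for the Johnson--Lindenstrauss space \cite{JL}, which embeds into no weakly compactly generated space. We do not know whether the nonseparable result can be upgraded to an intermediate subspace, or to the constant $1+\vp$.

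By \cite{F}, one cannot take $\vp=0$ in Theorem~A. Our last result shows that $C(K)$ cannot be replaced by an arbitrary isometric $L_1$ predual, and that ``separable dual'' cannot be replaced by ``Asplund''. Both failures concern the position of $X$, since they occur for spaces that do embed into $\ell_1(\Gamma)$ preduals.

\begin{thmD}
\textup{(a)} Let $X$ be separable, and suppose that $X^*$ fails the Schur property; for example, let $X=\ell_2$. Then some isometric embedding of $X$ into the Gurari\u\i\ space factors through no $\ell_1(\Gamma)$ predual.

\textup{(b)} There are a compact space $S$ with $S'''=\emptyset$ and a subspace $X$ of $C(S)$ whose canonical embedding into $C(B_{X^*})$ factors through no $\ell_1(\Gamma)$ predual.
\end{thmD}

Section 2 sets up our construction, in which $Y$ is the kernel of a perturbed surjection. It uses neither Bourgain--Delbaen sets nor Zippin's embedding theorem \cite{Z2}. In Section 3 a small automorphism of $C(K)$ puts $X$ in a position where the construction applies. Theorems A and B are proved in Section 4. Sections 5 and 6 can be read independently and treat Theorems C and D.

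Spaces are real and subspaces are closed. We write $M(K)=C(K)^*$. A space is \emph{somewhat reflexive} if each infinite dimensional subspace has an infinite dimensional reflexive subspace. Two spaces are \emph{totally incomparable} if they have no isomorphic infinite dimensional subspaces. A space is \emph{Asplund} if its separable subspaces have separable duals. Equivalently, each nonempty $w^*$-compact subset of its dual has nonempty relatively $w^*$-open subsets of arbitrarily small diameter \cite[Chapter I]{DGZ}. Every $\ell_1(\Gamma)$ predual is an Asplund $\cL_\infty$ space.

We use the Borsuk--Dugundji theorem in the following form. If $\Omega\ne\emptyset$ is closed in a compact metric space $K$, there is a $w^*$-continuous map from $K$ to the probability measures on $\Omega$ that sends each $t\in\Omega$ to $\delta_t$. Finally, $H(X)$ denotes the space of positively homogeneous functions on $X^*$ that are $w^*$-continuous on bounded sets, normed by the supremum over $B_{X^*}$. It contains $X$ isometrically.

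\section{Framework of the construction}

In this section $(K,\rho)$ is a compact metric space.

\begin{defn}\label{D:defect}
Let $\Gamma\subset K$ be countable. An operator $\Xi$ from $C(K)$ into a Banach space $G$ is a \emph{defect operator for $\Gamma$} if the following hold.
\begin{itemize}
\item[a)] $B_G$ is contained in the closure of $\Xi(2B_{C(K)})$.
\item[b)] Every $[-1,1]$-valued function on a finite subset of $\Gamma$ has extensions $f\in B_{C(K)}$ with $\|\Xi f\|$ arbitrarily small.
\item[c)] For every $\mu\in B_{M(K)}$ there is $\nu\in B_{\ell_1(\Gamma)}$ with $|\mu(f)-\nu(f)|\le2\|\Xi f\|$ for all $f\in C(K)$.
\end{itemize}
\end{defn}

\begin{prop}\label{P:kernel}
Let $\Xi:C(K)\to G$ be a defect operator for $\Gamma$, let $N:C(K)\to G$ satisfy $\|N\|\le\kappa\le1/8$, and put $Y=\ker(\Xi-N)$. Then the restriction map $R:\ell_1(\Gamma)\to Y^*$ is an onto isomorphism with $\|R\|\le1$ and $\|R^{-1}\|\le(1-2\kappa)^{-1}$.
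\end{prop}

\begin{proof}
We have $\|\Xi|_Y\|\le\kappa$. By Hahn--Banach and c), each element of $B_{Y^*}$ is within $2\kappa$ of $R(B_{\ell_1(\Gamma)})$. By iteration it has a preimage of norm at most $(1-2\kappa)^{-1}$.

It remains to show that $R$ is injective. By a), each element of $B_G$ is within $1/3$ of $(\Xi-N)(2B_{C(K)})$. Hence it has a preimage under $\Xi-N$ of norm at most $3$. Let $\nu\in\ell_1(\Gamma)$ have norm one. By b) there is $f\in B_{C(K)}$ with $\nu(f)>1/2$ and $\|(\Xi-N)f\|\le1/6$. So some $y\in Y$ satisfies $\|y-f\|\le1/2$, and $\nu(y)>0$.
\end{proof}

To get $X\subset Y$ we need $\Xi$ to be small on $X$, and we need a small extension $N$ of $\Xi|_X$. The next lemma is a version of Zippin's lemma that allows $K$ to be connected. Its last assertion will produce $N$.

\begin{lem}\label{L:theta}
Let $X\subset C(K)$ have separable dual, let $\Omega\subset K$ be closed and nonempty, and let $\theta>0$. There are a countable set $\Delta\subset K\setminus\Omega$, a subspace $F$ of $\ell_\infty(K)$ and an operator $\Theta:C(K)\to F$ with these properties.
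\begin{itemize}
\item[a)] $B_F$ is contained in the closure of $\{\Theta g: g\in B_{C(K)},\ g|_\Omega=0\}$.
\item[b)] If $f\in B_{C(K)}$ and $\Delta'\subset\Delta$ is finite, there are $f'\in B_{C(K)}$ equal to $f$ on $\Omega\cup\Delta'$ with $\|\Theta f'\|$ arbitrarily small.
\item[c)] For every $\mu\in B_{M(K)}$ there is $\nu\in B_{M(K)}$, concentrated on $\Omega\cup\Delta$, with $|\mu(f)-\nu(f)|\le\|\Theta f\|$ for all $f$.
\item[d)] Define $r:K\to X^*$ by $r(t)(x)=\Theta x(t)$. Then $\|r(t)\|\le\theta$ for all $t$, and $\varphi\circ r\in F$ for all $\varphi\in H(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(x_i)$ be dense in $B_X$. Closed balls of the separable space $X^*$ are $w^*$-closed. Hence $K$ is a union of closed sets $K_1,K_2,\dots$ such that $\|(\delta_s-\delta_t)|_X\|\le\theta/4$ for $s,t\in K_j$. Put $j(t)=\min\{j:t\in K_j\}$. Each point $a$ has a neighborhood on which $j\ge j(a)$.

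We construct finite sets $\Delta_n$ and $w^*$-continuous maps $\Phi_n$ from $K$ to the probability measures on $\Gamma_n=\Omega\cup\Delta_1\cup\dots\cup\Delta_n$, with $\Phi_n(t)=\delta_t$ for $t\in\Gamma_n$. We write
\[
\Phi_nf(t)=\la\Phi_n(t),f\ra,\qquad r_n(t)=(\delta_t-\Phi_n(t))|_X .
\]
The Borsuk--Dugundji theorem gives $\Phi_0$. Each $a\in\Delta_n$ will come with a function $b_a\in C(K)$.

At step $n\ge1$, choose $0<\vp_n<1/n$, smaller than its predecessors, so that
\begin{equation}\label{E:fine}
\sum_{k<n}\sum_{a\in\Delta_k}|b_a(s)-b_a(t)|\le 1/n\quad\text{whenever }\rho(s,t)\le\vp_n .
\end{equation}
Let $q_n(t)=\max_{i\le n}|r_{n-1}(t)(x_i)|$. This continuous function vanishes on $\Gamma_{n-1}$. By compactness there are a finite, possibly empty, set $\Delta_n\subset\{q_n\ge\theta\}$ and open sets $V_a\ni a$, $a\in\Delta_n$, that cover $\{q_n\ge\theta\}$ and satisfy
\[
\diam V_a\le\vp_n,\qquad V_a\subset\{q_n>\theta/2\}\cap\{j\ge j(a)\}.
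\]
Deleting finitely many points, we may assume $V_a\cap\Delta_n=\{a\}$. Take continuous $b_a\ge0$, vanishing off $V_a$, such that $c_n=\sum_{a\in\Delta_n}b_a$ is at most $1$ on $K$ and equals $1$ on $\{q_n\ge\theta\}$. Then $b_a(a)=1$, and $c_n=0$ on $\Gamma_{n-1}$. We complete the step by setting
\begin{equation}\label{E:rec}
\Phi_n(t)=(1-c_n(t))\Phi_{n-1}(t)+\sum_{a\in\Delta_n}b_a(t)\delta_a .
\end{equation}

We claim that $\sum_nc_n(t)<\infty$ for each $t$. If $a\in\Delta_n$ and $b_a(t)>0$, then $j(a)\le j(t)$ and $\rho(a,t)\le\vp_n$. For $n$ larger than some $n_0=n_0(t)$ this forces $j(a)=j(t)$. Thus
\[
\|r_n(t)\|\le2\prod_{n_0<k\le n}(1-c_k(t))+\theta/4\qquad(n>n_0).
\]
If the series diverged, we would have $\|r_n(t)\|\le\theta/2$, and hence $c_{n+1}(t)=0$, for all large $n$. This contradiction proves the claim.

It follows that $\Phi_n(t)$ converges in norm to a probability measure $\Phi(t)$. Define
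\[
\Theta f(t)=f(t)-\la\Phi(t),f\ra .
\]
For large $n$ we have $c_n(t)<1$, so $q_n(t)<\theta$. Therefore $\|r(t)\|\le\theta$. With $\lambda_n=\prod_{k>n}(1-c_k)$, formula \eqref{E:rec} gives
\begin{equation}\label{E:limit}
\Phi(t)=\lambda_n(t)\Phi_n(t)+\sum_{k>n}\sum_{a\in\Delta_k}\lambda_k(t)b_a(t)\delta_a .
\end{equation}
The coefficients are Borel functions. Integrating \eqref{E:limit} for $n=0$ against $\mu$ yields the measure $\nu$ in c).

Put $\osc_nf=\sup\{|f(s)-f(t)|:\rho(s,t)\le\vp_{n+1}\}$. The double sum in \eqref{E:limit} has mass $1-\lambda_n(t)$ and lives within distance $\vp_{n+1}$ of $t$. Hence
\begin{equation}\label{E:key}
\|\Theta f-\lambda_n\cdot(f-\Phi_nf)\|_\infty\le\osc_nf\qquad(f\in C(K)).
\end{equation}
The linear spaces $F_n=\{\lambda_ng:g\in C(K),\ g|_{\Gamma_n}=0\}$ increase, because $\lambda_{n-1}=\lambda_n(1-c_n)$ and $c_n=1$ on $\Delta_n$. Let $F$ be the closure of their union. By \eqref{E:key}, $\Theta$ maps into $F$.

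For a), let $w=\lambda_ng\in F_n$ with $\|w\|<1$. For $m>n$ put $g_m=g\prod_{n<k\le m}(1-c_k)$. The continuous functions $|g_m|$ decrease pointwise to $|w|$, so by compactness $\|g_m\|<1$ for large $m$. Also $g_m$ vanishes on $\Gamma_m$, and $\lambda_mg_m=w$. By \eqref{E:key} and \eqref{E:fine},
\[
\|\Theta g_m-w\|\le\osc_mg_m\le\osc_mg+\|g\|/m\longrightarrow0 .
\]

For b), the function $f_m=\Phi_mf$ has norm at most one and equals $f$ on $\Gamma_m$. So $\Phi_mf_m=f_m$. By \eqref{E:key}, \eqref{E:rec} and \eqref{E:fine},
\[
\|\Theta f_m\|\le\osc_mf_m\le\osc_m\Phi_0f+2/m\longrightarrow0 .
\]

Finally, \eqref{E:key} shows that $\lambda_n(t)r_n(t)(x)\to r(t)(x)$ uniformly in $t$, for each $x\in X$. Any $\varphi\in H(X)$ is uniformly continuous on $(2B_{X^*},w^*)$. Thus $\varphi\circ r$ is the uniform limit of $\varphi\circ(\lambda_nr_n)=\lambda_n\cdot(\varphi\circ r_n)$. These functions lie in $F_n$, which proves d).
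\end{proof}

On $\Omega$ we will use a second operator, built on a tree. It plays the role of the augmentations in \cite{FOS}. For $\beta<\omega_1$ fix a tree $\mathcal T$ of finite sequences of natural numbers and an ordinal valued function $o$ on $\mathcal T$, as follows. We put $o(\emptyset)=\beta$. If $o(s)=0$, then $s$ is terminal. Otherwise all $s\cat n$ belong to $\mathcal T$, the sequence $o(s\cat n)$ is nondecreasing, and $\sup_n(o(s\cat n)+1)=o(s)$.

\begin{lem}\label{L:tree}
A Cantor set $\Omega$ can be partitioned into Cantor sets $L_s$, $s\in\mathcal T$, with marked points $t_s\in L_s$, so that $(\diam L_s)\in c_0(\mathcal T)$ and the following hold.
\begin{itemize}
\item[a)] If $o(s)>0$, each point of $L_s$ is a cluster point of $(t_{s\cat n})_n$.
\item[b)] If $\mathcal S\subset\mathcal T$ is finite and $g_s\in B_{C(L_s)}$ for $s\in\mathcal S$, then some $g\in B_{C(\Omega)}$ extends all the $g_s$ and is constant on each $L_s$ with $s\notin\mathcal S$.
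\end{itemize}
\end{lem}

\begin{proof}
Fix a positive family $(\eta_s)\in c_0(\mathcal T)$ and put $U_\emptyset=\Omega$. If $s$ is terminal, let $L_s=U_s$. Otherwise choose a nowhere dense Cantor set $L_s\subset U_s$. Split $U_s\setminus L_s$ into nonempty clopen subsets $U_{s\cat n}$ of $\Omega$ whose diameters tend to $0$ and are at most $\eta_s$. The sets $L_s$ partition $\Omega$, since $\mathcal T$ has no infinite branch. Also $(\diam U_s)\in c_0(\mathcal T)$, and a) holds for any choice of $t_s\in L_s$.

For b), take $n_0$ larger than all entries of the members of $\mathcal S$. The clopen sets $L_s\cup\bigcup_{n\ge n_0}U_{s\cat n}$, $s\in\mathcal S$, are disjoint. Extend $g_s$ to $\tilde g_s\in B_{C(\Omega)}$. Let $g=g_s$ on $L_s$, let $g=\tilde g_s(t_{s\cat n})$ on $U_{s\cat n}$ for $n\ge n_0$, and let $g=0$ elsewhere. Then $g$ is continuous, because $\diam U_{s\cat n}\to0$.
\end{proof}

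\section{Extension background and other preliminaries}

We need two known results. A space has the \emph{point of continuity property} (PCP) if every nonempty bounded set has nonempty relatively weakly open subsets of arbitrarily small diameter.

\begin{thm}[\cite{B}]\label{T:B}
Every separable closed sublattice of a space $C(K)$ is linearly isomorphic to a space $C(L)$.
\end{thm}

\begin{thm}[\cite{JR,R}]\label{T:R}
A space with separable dual and the PCP is somewhat reflexive.
\end{thm}

Indeed, each infinite dimensional subspace contains a normalized shrinking basic sequence \cite{JR}, and the PCP gives a boundedly complete subsequence \cite{R}.

The inclusion $X\to H(X)$ need not extend to $C(K)$. We repair this by moving $X$ slightly and passing to a subalgebra. The use of Theorem \ref{T:B} to obtain homogeneous extension maps is known; compare \cite{K2}.

\begin{prop}\label{P:move}
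Let $K$ be an uncountable compact metric space, let $X\subset C(K)$ have separable dual, and let $0<\eta<1/2$. There are an automorphism $A$ of $C(K)$ with $\|A-I\|\le2\eta$ and a metrizable quotient $K_1$ of $K$ such that $X_1=AX$ lies in the subalgebra $C(K_1)$ and
\begin{itemize}
\item[a)] $K_1$ contains a Cantor set $\Omega$ on which every element of $X_1$ is constant;
\item[b)] the inclusion $X_1\to H(X_1)$ extends to an operator $J:C(K_1)\to H(X_1)$.
\end{itemize}
\end{prop}

\begin{proof}
Since $X^*$ is separable, $t\mapsto\delta_t|_X$ is Borel for the norm topology. By Lusin's theorem, applied to a nonatomic measure, it is norm continuous on some Cantor set $\Omega_0\subset K$. Fix $t_0\in\Omega_0$. By the Bartle--Graves theorem, the restriction map $M(K)\to X^*$ has a norm continuous right inverse $\sigma$ with $\sigma(0)=0$. Put $\mu_t=\sigma((\delta_t-\delta_{t_0})|_X)$. Shrinking $\Omega_0$ around $t_0$, we may assume that $\|\mu_t\|\le\eta$ on $\Omega_0$.

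Split $\Omega_0$ into Cantor sets $\Omega\ni t_0$ and $\Omega_1$. Let $p:\Omega_0\to(B_{M(K)},w^*)$ be continuous, vanish on $\Omega$, and map $\Omega_1$ onto $B_{M(K)}$. Let $E:C(\Omega_0)\to C(K)$ be a norm one extension operator, and define
\[
Af=f+E\big(t\mapsto\la\eta p(t)-\mu_t,f\ra\big).
\]
Then $\|A-I\|\le2\eta$, and
\begin{equation}\label{E:move}
Ax(t)=x(t_0)+\eta\la p(t),x\ra\qquad(x\in X,\ t\in\Omega_0).
\end{equation}
The map $q(t)=p(t)|_X$ takes $\Omega_1$ onto $B_{X^*}$. Form $K_1$ from $K$ by collapsing each fiber of $q|_{\Omega_1}$ to a point. This equivalence relation is closed, so $K_1$ is compact and metrizable, and it contains $\Omega$. By \eqref{E:move}, $X_1\subset C(K_1)$ and a) holds.

Define $P:C(K_1)\to C(B_{X^*})$ by $Pf(q(t))=(f(t)-f(t_0))/\eta$ for $t\in\Omega_1$. By \eqref{E:move}, $PA$ is the canonical embedding of $X$. Every contraction $X\to C(L)$ is given by composition with a continuous map $L\to B_{X^*}$, so it extends to $C(B_{X^*})$. Hence every operator $X_1\to C(L)$ extends to $C(K_1)$. Since $H(X_1)$ is a closed sublattice of the separable space $C(B_{X_1^*})$, Theorem \ref{T:B} gives b).
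\end{proof}

\section{The proof of Theorems A and B}

\begin{proof}[Proof of Theorem A]
If $K$ is scattered, the closed unital algebra generated by $X$ is $C(S)$ for a scattered metrizable, hence countable, compact space $S$. We take $Y=C(S)$.

Otherwise $K$ maps continuously onto $[0,1]$. Passing to the algebra generated by this map and $X$, we may assume that $K$ is uncountable and metrizable. Apply Proposition \ref{P:move} with $\eta$ small. It suffices to treat $X_1\subset C(K_1)$ and carry the result back by $A^{-1}$. So we assume that $X$ and $K$ themselves satisfy a) and b) of that proposition.

Fix $0<\kappa\le1/8$ and $\omega\le\beta<\omega_1$. Apply Lemma \ref{L:theta} with $\theta=\kappa/\|J\|$, and apply Lemma \ref{L:tree} to $\Omega$. Let $F'$ be the $c_0$-sum over $s\in\mathcal T$ of the spaces $\{g\in C(L_s):g(t_s)=0\}$. Put $G=F\oplus_\infty F'$, $\Gamma=\Delta\cup\{t_s:s\in\mathcal T\}$, and
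\[
\Xi f=\big(\Theta f,\ (f|_{L_s}-f(t_s))_{s\in\mathcal T}\big).
\]

We check that $\Xi$ is a defect operator for $\Gamma$. By Lemma \ref{L:theta} a), the closure of $\Xi(B_{C(K)})$ contains $B_F\times\{0\}$. By Lemma \ref{L:tree} b), Tietze's theorem and Lemma \ref{L:theta} b), it contains $\{0\}\times B_{F'}$. This gives condition a) of Definition \ref{D:defect}. The same three results, with constant functions $g_s$, give b). For c), take the measure from Lemma \ref{L:theta} c) and move its mass on each $L_s$ to $t_s$.

Choose finite dimensional spaces $E_s\subset C(K)$ that increase along an enumeration of $\mathcal T$ and have dense union. Let $B_s$ be the unit ball of $(X+E_s)^\perp\subset M(K)$. Let $p_s:L_s\to(B_s,w^*)$ be a continuous surjection with $p_s(t_s)=0$. Define
\[
Nf=\big((Jf)\circ r,\ (\kappa\la p_s(\cdot),f\ra)_{s\in\mathcal T}\big).
\]
The first coordinate lies in $F$ and has norm at most $\kappa\|f\|$, by Lemma \ref{L:theta} d). The second lies in $F'$, since its $s$-th entry has norm at most $\kappa\dist(f,E_s)$. Thus $\|N\|\le\kappa$. For $x\in X$ we have $Nx=(\Theta x,0)=\Xi x$. So $Y=\ker(\Xi-N)$ contains $X$. By Proposition \ref{P:kernel}, $Y^*$ is $(1-2\kappa)^{-1}$-isomorphic to $\ell_1$.
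\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $\beta\ge\omega$. Let $Y$ be the space just constructed, and put $W=Y/X$ and $c=\kappa/5$. Since the elements of $X$ are constant on $\Omega$, the functionals $\xi_s=(\delta_{t_s}-\delta_{t_\emptyset})|_Y$ belong to $2B_{W^*}$. For $y\in Y$ and $t\in L_s$ we have $y(t)=y(t_s)+\kappa\la p_s(t),y\ra$. So if $o(s)>0$, Lemma \ref{L:tree} a) shows that every element of $\xi_s+\kappa B_s|_Y$ is a $w^*$-cluster point of $(\xi_{s\cat n})_n$.

\smallskip
\noindent\emph{Claim.} Let $o(s)>0$, and let $(w_k)$ be weakly null in $W$ with $\|w_k\|\ge\delta>0$. After passing to a subsequence, there is a $w^*$-null sequence $(d_k)$ in $\kappa B_s|_Y$ with $d_k(w_k)>c\delta$ for all $k$.
\smallskip

Work in $C(K)/X$, and let $e_k$ be a point nearest to $w_k$ in the image of $E_s$. We may assume that $e_k\to e$ and $\|w_k-e_k\|\to\tau$. Weak lower semicontinuity gives $\|e\|\le\tau$, whence $\delta\le2\tau$. Choose $\mu_k\in B_s$ with $\mu_k(w_k)=\|w_k-e_k\|$. We may assume that $\mu_k\to\mu$ in the $w^*$ topology. Then $d_k=\frac\kappa2(\mu_k-\mu)|_Y$ satisfies $\lim d_k(w_k)\ge\kappa\delta/4$. This proves the Claim.

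Let $V\subset W$ be infinite dimensional. Since $V^*$ is separable, $V$ contains a normalized weakly null sequence. Put $D_0=2B_{V^*}$. Obtain $D_{\gamma+1}$ from $D_\gamma$ by removing all relatively $w^*$-open sets of diameter at most $c$, and take intersections at limit ordinals. We show by induction on $o(s)$ that $\xi_s|_V\in D_{o(s)}$. Let $o(s)>0$, and take $(d_k)$ from the Claim for our sequence in $V$. For each $n$, the closed set $D_{o(s\cat n)}$ contains $\xi_{s\cat m}|_V$ for all $m\ge n$. Hence it contains $\xi_s|_V$ and all $(\xi_s+d_k)|_V$. As $\|d_k|_V\|>c$, we get $\xi_s|_V\in D_{o(s\cat n)+1}$ for every $n$, as required. Thus $D_\beta\ne\emptyset$, so the Szlenk index of $V$ exceeds $\beta$.

Suppose that $W$ fails the PCP. Since $W^*$ is separable, there are $\delta>0$ and a nonempty set $Q\subset B_W$ such that each $a\in Q$ is the weak limit of a sequence $a+w_k\in Q$ with $\|w_k\|\ge\delta$. If $o(s)>0$, the Claim gives
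\[
\liminf_k\,(\xi_s+d_k)(a+w_k)\ge\xi_s(a)+c\delta .
\]
Hence there are $a'\in Q$ and arbitrarily large $n$ with $\xi_{s\cat n}(a')>\xi_s(a)+c\delta/2$. Starting at a node with $o(s)=m<\omega$, we can repeat this $m$ times, so $mc\delta/2\le4$. But $m$ can be arbitrarily large, since $\beta\ge\omega$. So $W$ has the PCP, and it is somewhat reflexive by Theorem \ref{T:R}.

Finally, each infinite dimensional subspace of $Y$ has an infinite dimensional subspace that embeds into $X$ or into $Y/X$. The remaining assertions follow, once $\beta$ is at least the Szlenk index of $U$.
\end{proof}

\section{The proof of Theorem C}

Here $Y$ will be a space of $w^*$-continuous functions of H\"older type on $K=B_{X^*}$. Such spaces were used by N.~Kalton \cite[Theorem 6.2]{K1} as preduals of Lipschitz free spaces. We change the metric so that the dual becomes $\ell_1(\Gamma)$.

First note that $X$ is Asplund. On a separable subspace only countably many of the functionals $T^*e_\lambda$ are nonzero, and they span a dense subspace of its dual.

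In this section ``closed'' and ``continuous'' refer to the $w^*$ topology, while ``Lipschitz'' and $\dist$ refer to the norm. A \emph{filtration} is an increasing sequence of closed sets with union $K$. A map on $K$ is \emph{piecewise Lipschitz} if it is Lipschitz on each member of some filtration. A set $W\subset B_{C(K)}$ is \emph{tame} if there are a filtration $(K_n)$ and constants $L_n$ such that every $f\in W$ is $L_n$-Lipschitz on $K_n$. The union of two tame sets is tame. We put $d_W(s,t)=\sup_{f\in W}|f(s)-f(t)|$. The finitely supported probability measures on a set $I$ form the subset $\mathcal P(I)$ of $\ell_1(I)$.

\begin{lem}\label{L:approx}
If $\phi:K\to\mathcal P(I)$ is piecewise Lipschitz, there is a tame set whose pointwise closure contains $\la a,\phi(\cdot)\ra$ for all $a\in B_{\ell_\infty(I)}$.
\end{lem}

\begin{proof}
Let $\phi$ be $L_n$-Lipschitz on $K_n$, with $L_n$ increasing. Let $W$ consist of all $f\in B_{C(K)}$ that are $2nL_n$-Lipschitz on $K_n$ for every $n$. Given $g=\la a,\phi\ra$, let $g_n$ be an $L_n$-Lipschitz extension of $g|_{K_n}$ to $K$. Put $g_0=0$ and $K_0=\emptyset$. Then $h_n=g_n-g_{n-1}$ is $2L_n$-Lipschitz and vanishes on $K_{n-1}$.

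Fix a nonempty finite set $A\subset K_m$. For finite dimensional $E\subset X$ put $d_E(s,t)=\|(s-t)|_E\|$. Let $f_n$ be the function $\min_{s\in A}(h_n(s)+2L_nd_E(\cdot,s))$, truncated at $\pm2L_nd_E(\cdot,K_{n-1})$. Distances to the empty set are infinite. Then $f_n$ is continuous, $2L_n$-Lipschitz, and zero on $K_{n-1}$. So $\sum_{n\le m}f_n$, truncated at $\pm1$, belongs to $W$. As $E$ increases, $d_E(s,K_{n-1})\to\dist(s,K_{n-1})$ by compactness, and hence $f_n\to h_n$ on $A$. Since $g=\sum_{n\le m}h_n$ on $A$, we are done.
\end{proof}

\begin{lem}\label{L:local}
For each $\delta>0$, $K$ is a countable union of closed sets $F$ with this property. There are $\eta>0$ and a Lipschitz map $\psi$ from $\{t\in K:\dist(t,F)\le\eta\}$ to $\mathcal P(X^*)$ such that $\psi(t)$ is supported within distance $\delta$ of $t$.
\end{lem}

\begin{proof}
Let $Q_n\ni0$ be finite sets increasing to $\mathbb Q$. Let $D_n\subset\ell_1(\Lambda)$ consist of the $Q_n$-valued vectors with at most $n$ nonzero coordinates. This set is $w^*$-compact, and a net in $D_n$ converging to $c$ eventually agrees with $c$ on $\supp c$. By hypothesis $\bigcup_nT^*D_n$ is norm dense in $X^*$.

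Fix $n$. Put $h=\delta/(8n+2)$, and for $-1\le j\le n$ put
\[
r_j=\delta/2+4(n-j)h,\qquad S_j=T^*\{c\in D_n:|\supp c|\le j\}.
\]
For $c\in D_n$ with $|\supp c|=j$, define a $1$-Lipschitz function on $X^*$ by
\[
w_c(t)=\min\big\{h,\ r_j+h-\|t-T^*c\|,\ \dist(t,S_{j-1})-r_{j-1}+h\big\}^+ .
\]
If $w_c(t)>0$, then $\|t-T^*c\|<\delta$. If $\dist(t,S_n)\le\delta/2$, then $w_c(t)=h$ for some $c$. To see this, take the least $j$ with $\dist(t,S_j)\le r_j$ and a nearest point of $S_j$.

For $\tau\in X^*$ let $Z(\tau)$ be the set of $c\in D_n$ such that $w_c$ is not identically zero on the closed ball of radius $h$ about $\tau$. If $c\in Z(\tau)$ and $|\supp c|=j$, then
\[
\|\tau-T^*c\|<r_j+2h<\dist(\tau,S_{j-1}).
\]
Infinitely many such $c$ would accumulate at a vector with smaller support, contradicting these inequalities. So $Z(\tau)$ is finite.

Let $C_m$ be the set of $c\in D_m$ with $|Z(T^*(c1_A))|\le m$ for all $A\subset\Lambda$. It is stable under restricting supports, hence $w^*$-compact, and $\bigcup_m C_m=\bigcup_m D_m$. As $n$ and $m$ vary, the closed sets
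\[
F=\{t\in K:\dist(t,S_n)\le\delta/2,\ \dist(t,T^*C_m)\le h/2\}
\]
therefore cover $K$. If $\dist(t,F)\le h/2$, then at most $m$ of the numbers $w_c(t)$ are nonzero, and their sum is at least $h/2$. So $\eta=h/2$ and $\psi=\sum_cw_c\delta_{T^*c}/\sum_cw_c$ are as required.
\end{proof}

\begin{lem}\label{L:global}
If $W\supset B_X$ is tame and $\vp>0$, there is a piecewise Lipschitz map $\phi:K\to\mathcal P(K)$ such that $d_W(s,t)\le\vp$ for all $t\in K$ and $s\in\supp\phi(t)$.
\end{lem}

\begin{proof}
Let $(K_n)$ and $L_n\ge1$ witness tameness, and put $\delta_n=\vp/(5L_n)$. Cover $K_n$ by countably many nonempty closed sets $F\subset K_n$ as in Lemma \ref{L:local}, with $\delta=\delta_n$ and $\eta\le\delta_n$. Let $\pi:X^*\to F$ be any nearest point map. Suppose that $t'\in F$, $d_W(t,t')<\eta$ and $s\in\supp\psi(t)$. Since $d_W$ dominates the norm distance, $\|s-t'\|\le2\delta_n$. Thus $\|\pi(s)-t'\|\le4\delta_n$ and $d_W(\pi(s),t)\le\vp$. Replace $\psi(t)$ by its image under $\pi$.

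List the resulting triples, for all $n$, as $(F_i,\eta_i,\psi_i)$. Put
\[
u_i=\big(1-d_W(\cdot,F_i)/\eta_i\big)^+,\qquad \phi=\sum_iu_i\prod_{j<i}(1-u_j)\,\psi_i .
\]
Each summand is Lipschitz for $d_W$ on all of $K$. On $F_1\cup\dots\cup F_m$ only the first $m$ summands occur, and their weights add up to $1$. This union lies in some $K_n$, where $d_W$ is at most $L_n$ times the norm distance. So $\phi$ is piecewise Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $W_1=B_X$. Given $W_k$, let $\phi_k$ come from Lemma \ref{L:global} with $\vp=4^{-k}/2$. Let $W_{k+1}$ be the union of $W_k$ and the set given by Lemma \ref{L:approx} for $\phi_k\otimes\phi_{k-1}$, or for $\phi_1$ if $k=1$. Define
\[
R_k=\{(s,t):d_{W_k}(s,t)\le4^{-k}\},\qquad |f|_k=2^k\sup_{(s,t)\in R_k}|f(s)-f(t)| .
\]
Let $Y$ be the Banach space of all $f\in C(K)$ with $|f|_k\to0$, normed by $\max(\|f\|_\infty,\sup_k|f|_k)$. For $f\in W_j$ we have
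\begin{equation}\label{E:W}
|f|_k\le2^{-k}\ \text{ if }k\ge j,\qquad |f|_k\le2^{k+1}\ \text{ for all }k .
\end{equation}
So $Y$ contains every $W_j$, and it contains $X$ isometrically. A contraction $X\to C(L)$ is given by composition with a continuous map $L\to K$, so it extends to a contraction on $Y$.

We claim that the $\delta_t$ span a dense subspace of $Y^*$. The space $Y$ embeds isometrically into $C(K)\oplus_\infty(\sum_k\ell_\infty(R_k))_{c_0}$, and each coordinate map is bounded for the supremum norm. Hence the Radon measures on $K$ are dense in $Y^*$. Let $\mu\ge0$ be a nonzero Radon measure, and fix $k$. Some member $K_n$ of the filtration for $W_k$ has positive measure. As $X$ is Asplund, the support of $\mu|_{K_n}$ has a nonempty relatively open subset of $d_{W_k}$-diameter at most $4^{-k}$. By exhaustion, $\mu$ is concentrated on countably many disjoint Borel sets of such diameter. Moving the mass of each to one of its points changes $\mu$ by at most $2^{-k}\|\mu\|$ in $Y^*$. This proves the claim.

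Let $I$ be the disjoint union of $K,R_1,R_2,\dots$. Define a contraction $\Pi:\ell_1(I)\to Y^*$ by sending the unit vector at $t\in K$ to $\delta_t$, and the unit vector at $(s,t)\in R_k$ to $2^k(\delta_s-\delta_t)$. The measure $\phi_{k+1}(t)\otimes\phi_k(t)$ is supported in $R_k$, so we can set
\[
\Sigma(t)=\Big(\phi_1(t),\ \big(2^{-k}\phi_{k+1}(t)\otimes\phi_k(t)\big)_{k\ge1}\Big)\in\ell_1(I).
\]
Telescoping gives $\Pi\Sigma(t)=\lim_k\phi_k(t)=\delta_t$ in $Y^*$.

If $a\in B_{\ell_\infty(I)}$, then $\la a,\Sigma(\cdot)\ra$ is in the pointwise closure of the finite sums $f=\sum_{k\ge0}2^{-k}f_k$ with $f_k\in W_{k+2}$. For these sums $\|f\|_\infty\le2$, and \eqref{E:W} gives
\[
|f|_j\le2^{1-j}+2^{j+1}\sum_{k\ge j-1}2^{-k}\le9 .
\]
Hence $\|\sum_i\alpha_i\Sigma(t_i)\|\le9\|\sum_i\alpha_i\delta_{t_i}\|_{Y^*}$ for all finite sums. By the claim, $\delta_t\mapsto\Sigma(t)$ extends to a bounded linear right inverse of $\Pi$. Thus $Y^*$ is isomorphic to a complemented subspace of $\ell_1(I)$. By K\"othe's theorem \cite{Ko}, every such subspace is isomorphic to some $\ell_1(\Gamma)$.

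Finally, $\|\delta_s-\delta_t\|_{Y^*}\le2^{-k}$ on $R_k$. So tameness and the claim show that $Y^*$ has density at most that of $X^*$. The latter equals the density of $X$, since $X$ is Asplund.
\end{proof}

\section{The proof of Theorem D}

For part (a) we use the push-out construction of Bourgain and Pisier \cite{BP}, with constants tending to $1$.

\begin{proof}[Proof of Theorem D \textup{(a)}]
Put $Z_1=X$. Given $Z_n$ and a finite dimensional $E_n\subset Z_n$, choose $i_n:E_n\to\ell_\infty^{m_n}$ with $(1+\frac1n)\|e\|\le\|i_ne\|\le(1+\frac2n)\|e\|$. Let
\[
Z_{n+1}=(Z_n\oplus_1\ell_\infty^{m_n})/\{(e,-i_ne):e\in E_n\}.
\]
Then $Z_n\subset Z_{n+1}$ isometrically, and $E_n$ lies in a $(1+\frac2n)$-isomorphic copy of $\ell_\infty^{m_n}$. Choose the $E_n$ increasing, with dense union in the completion $Z$ of $\bigcup Z_n$. Then $Z$ is a separable isometric $L_1$ predual. Every such space is isometric to a $1$-complemented subspace of the Gurari\u\i\ space \cite{W}. So it suffices to treat the inclusion $X\subset Z$.

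Fix a weakly null sequence $(x_k^*)$ in $B_{X^*}$ with mutual distances at least $1/2$. We claim that each $z^*\in B_{X^\perp}\subset Z^*$ is the $w^*$-limit of a sequence $z_k^*\in B_{Z^*}$ with $z_k^*|_X=x_k^*$. It suffices to extend one step at a time. Suppose that $\xi_k\in B_{Z_n^*}$ converges $w^*$ to $\xi=z^*|_{Z_n}$. The dual ball of $Z_{n+1}$ consists of the pairs $(\zeta,\mu)\in B_{Z_n^*}\times B_{\ell_1^{m_n}}$ with $i_n^*\mu=\zeta|_{E_n}$. Write $z^*|_{Z_{n+1}}=(\xi,\mu)$. By Hahn--Banach there is $\mu'$ with $i_n^*\mu'=\xi|_{E_n}$ and $\|\mu'\|<1$. There are also $\nu_k\to0$ with $i_n^*\nu_k=(\xi_k-\xi)|_{E_n}$. Put $s_k=\|\nu_k\|/(1-\|\mu'\|)$. For large $k$ the pairs
\[
\big(\xi_k,\ (1-s_k)\mu+s_k\mu'+\nu_k\big)
\]
lie in the dual ball, and they converge $w^*$ to $(\xi,\mu)$. For the remaining $k$ take any norm preserving extension. This proves the claim.

Suppose that the inclusion equals $uv$, where $v:X\to Y$, $u:Y\to Z$ and $Y$ is an $\ell_1(\Gamma)$ predual. A bounded sequence in $\ell_1(\Gamma)$ has a subsequence which, up to a norm null error, is a fixed vector plus a disjointly supported sequence. Hence there is $c>0$, depending only on $Y$ and $v$, with the following property. Every bounded sequence $(y_k^*)$ with $v^*y_k^*=x_k^*$ has a subsequence whose convex combinations over disjoint index sets are at least $c$ apart.

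Since $Y$ is Asplund, some $w^*$-open set $O$ meets $D=u^*B_{X^\perp}$ in a nonempty set of diameter less than $c$. Pick $z^*\in B_{X^\perp}$ with $u^*z^*\in O$, and take $(z_k^*)$ from the claim. Pass to a subsequence as above for $y_k^*=u^*z_k^*$. By Mazur's theorem there are successive convex blocks $\zeta_l$ of $(z_k^*)$ with $\|\zeta_l|_X\|\to0$. So there are $\zeta_l'\in B_{X^\perp}$ with $\|\zeta_l-\zeta_l'\|\to0$. They converge $w^*$ to $z^*$, and thus $u^*\zeta_l'\in O\cap D$ for large $l$. Then $\|u^*\zeta_l-u^*\zeta_{l+1}\|<c$ for large $l$, a contradiction.
\end{proof}

Part (b) rests on the fact that the sphere of $\ell_2$ has no uniformly continuous lifting to $\ell_1$. The finite version below is akin to Nowak's examples of metric spaces without property A \cite{N}. Let $(e_{i,j})$ be orthonormal in $\ell_2$. For $\omega\in\{1,\dots,m\}^n$ put $x_\omega=n^{-1/2}\sum_{i\le n}e_{i,\omega_i}$. Call $\omega$ and $\omega'$ \emph{adjacent} if they differ in exactly one coordinate.

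\begin{lem}\label{L:cube}
Let $Q:\ell_1(\Gamma)\to\ell_2$ be an operator. Suppose that $Qs_\omega=x_\omega$ and $\|s_\omega\|\le M$ for all $\omega$, and that $\|s_\omega-s_{\omega'}\|\le\vp$ for adjacent $\omega,\omega'$. Then $1\le\|Q\|\big(\sqrt{M\vp}+M\sqrt{n/m}\big)$.
\end{lem}

\begin{proof}
Choose $\omega$ uniformly at random, and obtain $\omega^i$ by resampling its $i$-th coordinate independently. Put $a_{i\gamma}=(|s_\omega(\gamma)|-|s_{\omega^i}(\gamma)|)^+$ and $z_{i\gamma}=|\la Qe_\gamma,e_{i,\omega_i}\ra|$. Then
\[
\sqrt n=\sum_i\la Qs_\omega,e_{i,\omega_i}\ra\le\sum_{i,\gamma}a_{i\gamma}z_{i\gamma}+\sum_{i,\gamma}|s_{\omega^i}(\gamma)|z_{i\gamma}.
\]
We have $a_{i\gamma}\le|s_\omega(\gamma)|$. Two applications of Cauchy--Schwarz bound the first sum by
\[
\|Q\|\sum_\gamma\Big(|s_\omega(\gamma)|\sum_ia_{i\gamma}\Big)^{1/2}\le\|Q\|\sqrt{Mn\vp}.
\]
Since $\omega_i$ is independent of $\omega^i$ and $\mathbb Ez_{i\gamma}\le\|Q\|/\sqrt m$, the second sum has expectation at most $\|Q\|Mn/\sqrt m$.
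\end{proof}

\begin{proof}[Proof of Theorem D \textup{(b)}]
We build an almost disjoint family in the manner of Ciesielski and Pol \cite{CP}. Consider the pairs $(D,P)$, where $D\subset\R$ is countable with uncountable closure and $P$ is a nonempty finite subset of $2B_{\ell_2}\times B_{\ell_2}$. There are continuum many pairs, and each $D$ has continuum many accumulation points. By transfinite recursion we choose for each pair a convergent sequence of distinct points of $D$, so that all the limits are different. The ranges $A=A(D,P)$ of these sequences have pairwise finite intersections.

For each $A$ fix a map $(u_0^A,u_1^A):A\to P$ that takes every value in $P$ infinitely often. Define $j_A:\ell_2\to\ell_\infty(\R\times\{0,1\})$ by
\[
j_Ah(b,i)=\la u_i^A(b),h\ra\ \text{ if }b\in A,\qquad j_Ah(b,i)=0\ \text{ otherwise}.
\]
Then $\|j_A\|\le2$. Let $X$ be the closed span of $c_0(\R\times\{0,1\})$ and the ranges of all the $j_A$. The sets $B\times\{i\}$, where $B$ is a fiber of one of our maps $A\to P$, form an almost disjoint family. Together with the finite sets they generate a Boolean algebra whose Stone space $S$ satisfies $S'''=\emptyset$. Clearly $X\subset C(S)$.

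Suppose that the canonical embedding equals $uv$, where $v:X\to Y$ and $u:Y\to C(B_{X^*})$, and that $R:Y^*\to\ell_1(\Gamma)$ is an onto isomorphism of norm one. The map $\sigma(x^*)=2u^*\delta_{x^*/2}$ is $w^*$-continuous on $2B_{X^*}$. It is bounded by $M=2\|u\|$ and satisfies $v^*\sigma(x^*)=x^*$. Put $L=2\|v\|\|R^{-1}\|$, and choose $\vp>0$ with $L\sqrt{M\vp}<1$.

For $b\in\R$ and $t\in[0,1]$ let $\chi_{b,t}\in2B_{X^*}$ be the functional $f\mapsto f(b,0)+tf(b,1)$. The path $t\mapsto\sigma(\chi_{b,t})$ is $w^*$-continuous, and $Y$ is Asplund. So for each $b$ there are rationals $t<t'$ in $[0,1]$ with
\begin{equation}\label{E:close}
\|\sigma(\chi_{b,t})-\sigma(\chi_{b,t'})\|\le\vp .
\end{equation}
One pair $t<t'$ works for uncountably many $b$. Let $D$ be a countable dense subset of those $b$. Choose $n$ with $\sqrt{2/n}\le t'-t$, and let $m\ge2$ be arbitrary. Let $P$ consist of the pairs $(x_\omega-tw,w)$, where $\omega,\omega'$ are adjacent and $w=(x_{\omega'}-x_\omega)/(t'-t)$. Put $A=A(D,P)$.

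Let $b$ run through the fiber in $A$ over such a pair. Then $\chi_{b,t}$ and $\chi_{b,t'}$ converge $w^*$ to functionals $\chi_\omega$ and $\chi_{\omega'}$. Here $\chi_\omega(j_Ah)=\la x_\omega,h\ra$, and $\chi_\omega$ vanishes on the other generators of $X$. In particular $\chi_\omega$ depends only on $\omega$. By \eqref{E:close} and $w^*$-lower semicontinuity of the norm, $\|\sigma(\chi_\omega)-\sigma(\chi_{\omega'})\|\le\vp$. Lemma \ref{L:cube}, applied to $s_\omega=R\sigma(\chi_\omega)$ and $Q=j_A^*v^*R^{-1}$, gives
\[
1\le L\big(\sqrt{M\vp}+M\sqrt{n/m}\big).
\]
This is false for large $m$.
\end{proof}

\end{document}
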